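\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\diamond$\medskip}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{Augmenting the antistrong connectivity of a digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A digraph is $k$-arc-antistrong if every ordered pair of distinct vertices
is joined by $k$ arc-disjoint forward antidirected trails. Bang-Jensen,
Bessy, Jackson and Kriesell asked whether a smallest set of new arcs making
a digraph $k$-arc-antistrong can be found in polynomial time. We show that,
if parallel arcs are not allowed, the problem is NP-hard even when the
connectivity is to be raised by one, but is polynomial for every fixed $k$.
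If parallel arcs are allowed, we show that it is polynomial for every fixed
increase $\delta$ in the connectivity, with $k$ part of the input. The
algorithms come from a min-max formula. It holds whenever the optimum
exceeds $12\delta+2$ if parallel arcs are allowed, and whenever its value is
at least $83k^3$ if they are not. The case in which parallel arcs are
allowed, $\delta$ is unbounded and the optimum is at most $12\delta+2$
remains open.

\medskip\noindent
{\bf Keywords:} antistrong digraph, bipartite representation, connectivity
augmentation, splitting off
\end{abstract}

\section{Introduction}

Our terminology follows~\cite{BG}. In particular, a {\bf digraph} has no
loops and no parallel arcs, while a {\bf directed multigraph} may have
parallel arcs but has no loops. A {\bf forward antidirected trail} is a
trail whose arcs are traversed alternately forwards and backwards, the first
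and the last being traversed forwards. A directed multigraph on at least
three vertices is {\bf $k$-arc-antistrong} if it has $k$ arc-disjoint
forward antidirected $(x,y)$-trails whenever $x\neq y$. It is
{\bf antistrong} if this holds for $k=1$.

These notions are due to Bang-Jensen, Bessy, Jackson and
Kriesell~\cite{BBJK}, and several of their questions have been answered
recently. Ai, Gutin, Lei and Shi~\cite{AGLS} proved that it is NP-complete
to decide whether a digraph has an antistrong and a strong spanning
subdigraph which are arc-disjoint. Bang-Jensen, Jian, Lu and
Wang~\cite{BJLW} proved that every 6-arc-strong digraph has two arc-disjoint
strong spanning subdigraphs, which settles both conjectures stated
in~\cite{BBJK}. We consider the augmentation problem
\cite[Problem 4.2]{BBJK}: can one find in polynomial time a smallest set of
new arcs whose addition makes a given digraph $k$-arc-antistrong? The case
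$k=1$ is solved in~\cite{BBJK}, and we know of no earlier result for
$k\geq2$.

The closest work concerns undirected graphs. Watanabe and
Nakamura~\cite{WN} solved the edge-connectivity augmentation problem, and
Frank~\cite{F} developed the splitting off approach that we follow.
Bang-Jensen, Gabow, Jord\'an and Szigeti~\cite{BGJS} solved the version in
which the new edges must respect a bipartition. Their result does not answer
the question above, because its solution may correspond to adding loops to
the digraph. For the version in which a simple graph must remain simple,
Jord\'an~\cite{J} proved NP-hardness, while Bang-Jensen and
Jord\'an~\cite{BJ} gave a polynomial algorithm for fixed $k$. They did so by
showing that simplicity costs nothing once the optimum is large, and we take
this strategy from them.

\medskip

We proceed as follows. In Section~\ref{bound} we give a lower bound $\Phi$
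on the number of new arcs. In Section~\ref{exch} we use the splitting
theorem of~\cite{BGJS} to prove an exchange lemma, which removes an unwanted
edge from a solution without changing its size. In Section~\ref{multi} we
allow parallel arcs and show that $\max\{\Phi,12\delta+2\}$ arcs suffice to
raise the connectivity by $\delta$. In Section~\ref{simple} we forbid
parallel arcs and show that $\Phi$ arcs suffice when $\Phi\geq83k^3$, which
gives a polynomial algorithm for fixed $k$. In Section~\ref{hard} we show
that this second version is NP-hard when $k$ is part of the input. So, for
digraphs, the question has a negative answer unless P$=$NP. For directed
multigraphs our answer is only partial, and the last section states what is
left open.

\section{A lower bound}\label{bound}

Throughout, $k\geq2$ and $D=(V,A)$ is a directed multigraph on $n\geq3$
vertices. Unless a parameter is said to be fixed, polynomial time means time
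polynomial in $k$ and the size of $D$.

The {\bf bipartite representation} $B(D)$ has vertex set $W=V'\cup V''$,
where $V'$ and $V''$ are disjoint copies of $V$, and has an edge $u'v''$ for
each arc $uv$. Call a pair $u'v''$ {\bf legal} if $u\neq v$ and
{\bf forbidden} if $u=v$. For a graph $G$ on $W$, let $d_G(X)$ be the number
of edges with exactly one end in $X$. The following observation is
from~\cite{BBJK}.

\begin{proposition}\label{rep}
$D$ is $k$-arc-antistrong if and only if $B(D)$ is $k$-edge-connected.
\end{proposition}

\pf Forward antidirected $(x,y)$-trails in $D$ correspond to
$(x',y'')$-trails in $B(D)$. By Menger's theorem, $D$ is therefore
$k$-arc-antistrong if and only if every cut of $B(D)$ which separates a
legal pair has at least $k$ edges. Write $V=\{v_1,\ldots,v_n\}$. The legal
pairs
\begin{equation}\label{ham}
v_i'v_{i+1}'',\quad v_i'v_{i+2}''\qquad(\mbox{indices modulo }n)
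\end{equation}
form a hamiltonian cycle on $W$, so every cut separates a legal pair. \qed

Put $G=B(D)$. We assume that $G$ has edge-connectivity $k-\delta$ with
$\delta\geq1$, and call $\delta$ the {\bf deficiency} of $D$. A
{\bf solution} is a multiset $F$ of edges between $V'$ and $V''$ such that
$G+F$ is $k$-edge-connected. It is {\bf legal} if all its edges are legal,
and {\bf simple} if, in addition, $G+F$ has no parallel edges. Let
$\gamma(D)$ and $\gamma_s(D)$ be the smallest sizes of a legal and of a
simple solution. By Proposition~\ref{rep}, these are the numbers of new arcs
needed when parallel arcs are allowed and when they are not.

Let $\alpha$ be the maximum of $\sum_{X\in\mathcal P}(k-d_G(X))$ over all
families $\mathcal P$ of pairwise disjoint, nonempty, proper subsets of $W$.
Put
\[
\beta^+=\sum_{v\in V}\max\{0,k-d^+_D(v)\},\qquad
\beta^-=\sum_{v\in V}\max\{0,k-d^-_D(v)\},
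\]
\[
\Phi=\max\{\lceil\alpha/2\rceil,\ \beta^+,\ \beta^-\}.
\]

For $m:W\to\mathbb Z_{\geq0}$ write $m(X)=\sum_{x\in X}m(x)$. The
{\bf support} of $m$ is the set of vertices $x$ with $m(x)>0$. We say that
$m$ is {\bf feasible} for a graph $H$ on $W$ if
\begin{equation}\label{feas}
d_H(X)+m(X)\geq k\qquad\mbox{for all }\emptyset\neq X\subsetneq W.
\end{equation}
Such a set $X$ is {\bf tight} if the left side of (\ref{feas}) equals $k$,
and {\bf dangerous} if it is at most $k+1$.

Every $m$ which is feasible for $G$ satisfies $m(W)\geq\alpha$,
$m(V')\geq\beta^+$ and $m(V'')\geq\beta^-$. Hence
\begin{equation}\label{low}
\max\{m(V'),m(V'')\}\geq\Phi.
\end{equation}
The degree function of a solution is feasible for $G$, so every solution has
at least $\Phi$ edges. In particular,
$\Phi\leq\gamma(D)\leq\gamma_s(D)$.

The next lemma is the extension step of~\cite{F} and~\cite{BGJS}. We include
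a proof since we need properties (b) and (c).

\begin{lemma}\label{ext}
After reversing all arcs of $D$ if necessary, we can find in polynomial time
a function $m_0$, feasible for $G$, such that
\begin{enumerate}
\item[(a)] $m_0(V'')\leq m_0(V')=\Phi$;
\item[(b)] every vertex of the support of $m_0$ lies in a tight set;
\item[(c)] if $m_0(V'')\leq\Phi-2$, then $d_G(x)<k$ for every $x\in V'$ in
the support of $m_0$.
\end{enumerate}
\end{lemma}

\pf Start from the constant function $k$ and decrease values until we reach
a minimal feasible function $m$. By minimality, (b) holds. Write $f=d_G+m$.
For all $X,Y\subseteq W$ we have
\[
f(X)+f(Y)\geq f(X\setminus Y)+f(Y\setminus X)+2m(X\cap Y).
\]
So, if $X$ and $Y$ are tight and neither contains the other, then
$m(X\cap Y)=0$ and both differences are tight.

This has two consequences. First, the tight sets which contain a given
vertex $x$ of the support form a chain. Let $X_x$ be the smallest of them.
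Second, if a family of tight sets covers the support and has the smallest
possible sum of cardinalities, then its members are pairwise disjoint.
Summing over this family gives $m(W)\leq\alpha$, and so $m(W)=\alpha$.

Reversing all arcs interchanges $V'$ and $V''$, so we may assume that
$m(V')\geq m(V'')$. Suppose that $m(V')\geq m(V'')+2$ and that, for some
$x\in V'$ in the support, $X_x$ contains a vertex $y\in V''$. Move one unit
from $x$ to $y$. Every tight set containing $x$ also contains $y$, so the
new function is feasible. Its total is still $\alpha$, so it is still
minimal. Repeat this step as long as possible and call the result $m_0$.

If $m_0(V')\leq m_0(V'')+1$, then $m_0(V')=\lceil\alpha/2\rceil$. Otherwise
$X_x\subseteq V'$ for every $x\in V'$ in the support. As $V'$ is independent
in $G$, we get $k=f(X_x)=\sum_{z\in X_x}f(\{z\})\geq k|X_x|$. Thus
$X_x=\{x\}$ and $m_0(x)=k-d_G(x)$, which gives $d_G(x)<k$ and
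$m_0(V')\leq\beta^+$. In both cases $m_0(V')\leq\Phi$, and equality follows
from (\ref{low}). This proves (a) and (c). Each step can be carried out by
minimum cut computations. \qed

A tight set $X$ has $m_0(X)=k-d_G(X)\leq\delta$. So (b) implies that
$m_0(x)\leq\delta$ for every $x$, and that $\Phi\leq\delta n$.

\section{An exchange lemma}\label{exch}

We use the following consequence of the splitting theorem
of~\cite{BGJS}, for a partition into two classes. The exceptional case is
described more precisely there, under the name $C_4$-obstacle.

\begin{theorem}{\rm\cite{BGJS}}\label{split}
Let $k\geq2$, let $H$ be a multigraph on $W$, and let $m$ be feasible for
$H$ with $m(V')=m(V'')$. Unless $k$ is odd and $W$ can be partitioned into
four tight sets, there is a multiset $F$ of edges between $V'$ and $V''$,
with degree function $m$, such that $H+F$ is $k$-edge-connected. It can be
found in polynomial time.
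\end{theorem}

If $H$ contains $G$, then every tight set $X$ has $m(X)\leq\delta$. In that
case the exception cannot occur when $m(V')>2\delta$.

The proof of the next lemma uses the three-set inequality in the same way as
Frank's proof~\cite{F} of Lov\'asz's splitting theorem.

\begin{lemma}\label{partner}
Let $H$ be a multigraph on $W$ containing $G$, let $m$ be feasible for $H$,
and let $m(a)>0$. If $U$ is the union of all dangerous sets containing $a$,
then $m(U\setminus\{a\})\leq2\delta$.
\end{lemma}

\pf Choose a smallest family of dangerous sets containing $a$ whose union is
$U$. Suppose that it has three distinct members $X_1,X_2,X_3$. Let
$Y_0=X_1\cap X_2\cap X_3$ and, for $i=1,2,3$, let $Y_i$ consist of the
vertices of $X_i$ which lie in neither of the other two sets. All four sets
$Y_i$ are nonempty.

Extend $H$ by a vertex $s$ joined to each $x\in W$ by $m(x)$ edges, and let
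$d$ be the cut function of the extended graph. Let $r$ be the number of its
edges between $Y_0$ and the complement of $X_1\cup X_2\cup X_3$. Comparing
the contributions of each edge gives
\[
d(X_1)+d(X_2)+d(X_3)\geq d(Y_0)+d(Y_1)+d(Y_2)+d(Y_3)+2r.
\]
Since $r\geq m(a)\geq1$, we obtain $3k+3\geq4k+2$, contradicting $k\geq2$.

So the family has at most two members. Each member $X$ has
$m(X)\leq\delta+1$, and hence $m(X\setminus\{a\})\leq\delta$. \qed

\begin{lemma}\label{exchange}
Let $F$ be a solution, let $e=ab$ be an edge of $F$ with $a\in V'$, and let
$N$ consist of $2\delta+1$ further edges of $F$. We can find in polynomial
time a multiset $N^*$ of edges between $V'$ and $V''$ such that
\begin{enumerate}
\item[(a)] $N^*$ has the same degree function as $N+e$;
\item[(b)] $(F-N-e)+N^*$ is a solution;
\item[(c)] $N^*$ contains an edge $ay$, where $y$ is an end of an edge of
$N$.
\end{enumerate}
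\end{lemma}

\pf Put $H=G+(F-N-e)$ and let $m$ be the degree function of $N+e$. Since $F$
is a solution, $m$ is feasible for $H$. The set $Y$ of vertices of $V''$
incident with $N$ has $m(Y)\geq2\delta+1$. By Lemma~\ref{partner}, some
$y\in Y$ lies in no dangerous set together with $a$.

Add the edge $ay$ to $H$ and decrease $m(a)$ and $m(y)$ by one. The left
side of (\ref{feas}) drops by two if $a,y\in X$ and is unchanged otherwise.
So the new function is feasible for $H+ay$. Its total on each of $V'$ and
$V''$ is $2\delta+1$, and Theorem~\ref{split} supplies the remaining edges
of $N^*$. \qed

\section{Augmentation with parallel arcs}\label{multi}

\begin{theorem}\label{mainmulti}
Let $D$ be a directed multigraph with deficiency $\delta$. Then
\[
\Phi\leq\gamma(D)\leq\max\{\Phi,12\delta+2\},
\]
and a legal solution satisfying the upper bound can be found in polynomial
time. In particular, $\gamma(D)=\Phi$ whenever $\gamma(D)>12\delta+2$.
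\end{theorem}

\pf Put $g=\max\{\Phi,12\delta+2\}$. If $g\geq(\delta+1)n$, we take
$\lceil\delta/2\rceil$ copies of the hamiltonian cycle (\ref{ham}). They
form a legal solution with at most $(\delta+1)n$ edges.

Otherwise we can increase the function of Lemma~\ref{ext} to a function $m$
with $m(V')=m(V'')=g$ and $m(x)\leq\delta+1$ for all $x$. By
Theorem~\ref{split} there is a solution $F$ with degree function $m$.
Suppose that $F$ contains a forbidden edge $e=v'v''$. We show how to reduce
the number of forbidden edges without changing the degree function.
Repeating this step will prove the theorem.

At most $2(\delta+1)-1$ edges of $F$ are incident with $v'$ or $v''$. So the
multiset $F_0$ of the other edges of $F$ has at least $10\delta+1$ members.
There are two cases.

\begin{itemize}
\item {\em $F_0$ contains at least $2\delta+1$ forbidden edges.} Let $N$
consist of $2\delta+1$ of them and apply Lemma~\ref{exchange}. All edges of
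$N+e$ are forbidden. They are replaced by equally many edges, one of which
is $v'y$ with $y\neq v''$ and is therefore legal.

\item {\em $F_0$ contains at least $8\delta+1$ legal edges.} Let $S$ be a
uniformly random subset of $V\setminus\{v\}$. A legal edge $u'w''$ of $F_0$
has $u\in S$ and $w\notin S$ with probability $1/4$. So, for some $S$, at
least $2\delta+1$ edges of $F_0$ have this property. Such an $S$ can be
found by the method of conditional expectations. Let $N$ consist of
$2\delta+1$ of these edges and apply Lemma~\ref{exchange}. The only
forbidden pair among the ends of $N+e$ is $v'v''$. The vertex $v'$ has
degree one in $N^*$, and by part (c) of the lemma its neighbour is not
$v''$. So all edges of $N^*$ are legal.
\end{itemize}
In both cases the number of forbidden edges decreases. \qed

\begin{corollary}\label{fixeddelta}
For fixed $\delta$ and arbitrary $k$, a smallest legal solution can be found
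in polynomial time.
\end{corollary}

\pf Compute $\Phi$ by Lemma~\ref{ext}. If $\Phi\geq12\delta+2$, the solution
given by Theorem~\ref{mainmulti} is optimal. Otherwise we test all multisets
of at most $12\delta+2$ legal edges. \qed

A term linear in $\delta$ is needed in Theorem~\ref{mainmulti}. Let
$k\geq2\delta$, take a complete digraph on $k+1$ vertices, and add a vertex
$v$ with $k-\delta$ in-neighbours and $k-\delta$ out-neighbours. By
Lemma~\ref{complete} below, the only cuts of $G$ with fewer than $k$ edges
are those isolating $v'$ or $v''$. Hence $\Phi=\delta$. No legal edge
crosses both cuts, so $\gamma(D)=2\delta$.

\section{Augmentation without parallel arcs}\label{simple}

In this section $D$ is a digraph, so $G$ is a simple graph.

\begin{theorem}\label{mainsimple}
If $\Phi\geq83k^3$, then $\gamma_s(D)=\Phi$, and a smallest simple solution
can be found in polynomial time.
\end{theorem}

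\pf We first extend the function $m_0$ of Lemma~\ref{ext} to a function $m$
such that
\begin{enumerate}
\item[(i)] $m(V')=m(V'')=\Phi$ and $m(x)\leq3k$ for all $x$;
\item[(ii)] the support of $m$ induces a subgraph of $G$ of maximum degree
at most $2k$.
\end{enumerate}
Let $T_0$ be the support of $m_0$. Each $x\in T_0$ lies in a tight set $X$,
and so has at most $d_G(X)+m_0(X)-1=k-1$ neighbours in $T_0$. Put
$\sigma=\Phi-m_0(V'')$. If $\sigma\leq1$, we add $\sigma$ to the value of
$m_0$ at one vertex of $T_0\cap V''$.

If $\sigma\geq2$, then every vertex of $T_0\cap V'$ has degree less than $k$
in $G$, by Lemma~\ref{ext}(c). Thus fewer than $kn$ edges leave
$T_0\cap V'$, and at least $n/2$ vertices of $V''$ have at most $2k$
neighbours in $T_0\cap V'$. Since $\sigma\leq\Phi\leq kn$, we can distribute
$\sigma$ units over these vertices, adding at most $2k$ to each. In both
cases (i) and (ii) hold.

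By Theorem~\ref{split} there is a solution $F$ with degree function $m$.
Call a pair {\bf new} if it is legal and is not an edge of $G$. Let $\nu(F)$
be the number of distinct new pairs occurring in $F$, so that $F$ is simple
precisely when $\nu(F)=|F|$. Suppose that $\nu(F)<|F|$. Then some edge $e$
of $F$ has $\nu(F-e)=\nu(F)$. It suffices to show how to increase $\nu$
without changing the degree function.

Define a simple graph $Q$ on the support of $m$ by joining two vertices if
they are adjacent in $G+F$ or form a forbidden pair. By (i) and (ii), $Q$
has maximum degree at most $5k+1$. Say that two edges of $F$ {\bf conflict}
if they share an end, or if an edge of $Q$ joins an end of one to an end of
the other.

The two ends of an edge of $F$ are adjacent in $Q$, so they and their
neighbours in $Q$ make up at most $10k+2$ vertices. Hence each edge of $F$
conflicts with at most $3k(10k+2)$ edges, itself included. As $k\geq2$ and
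$\delta\leq k$,
\[
(2\delta+1)\cdot3k(10k+2)<83k^3\leq|F|.
\]
We can therefore choose greedily a set $N$ of $2\delta+1$ edges of $F-e$
such that no two edges of $N+e$ conflict.

Apply Lemma~\ref{exchange}. Then $N+e$ and $N^*$ are matchings covering the
same vertices, and by part (c) of the lemma $N^*$ does not join the two ends
of $e$. So every edge of $N^*\setminus N$ joins ends of two different edges
of $N+e$. It is not an edge of $Q$, which means that it is a new pair not
occurring in $F$. Since $|N^*\setminus N|=|N\setminus N^*|+1$, the solution
$F^*=(F-N-e)+N^*$ satisfies
\[
\nu(F^*)\geq\nu(F-e)-|N\setminus N^*|+|N^*\setminus N|=\nu(F)+1.
\]
\qed

For small values of $\Phi$ we use the following fact.

\begin{lemma}\label{complete}
The complete digraph on $r\geq3$ vertices is $(r-1)$-arc-antistrong.
\end{lemma}

\pf For $r=3$ the bipartite representation is a 6-cycle. Let $r\geq4$, let
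$x\neq y$, and let $z_1,\ldots,z_{r-2}$ be the other vertices. The edge
$x'y''$ and the paths $x'z_i''z_{i+1}'y''$, with indices modulo $r-2$, are
$r-1$ edge-disjoint $(x',y'')$-paths. \qed

\begin{corollary}\label{fixedk}
For every fixed $k$ there is a polynomial time algorithm which, given a
digraph $D$ on $n\geq k+1$ vertices, finds a smallest set of new arcs whose
addition gives a $k$-arc-antistrong digraph. No such set exists if
$n\leq k$.
\end{corollary}

\pf The last statement holds because all out-degrees must be at least $k$.
For the first, Theorem~\ref{mainsimple} allows us to assume that
$\Phi<83k^3$. By Theorem~\ref{mainmulti} there is then a legal solution $F$
with at most $83k^3$ edges. Choose $U\subseteq V$ with
$k+1\leq|U|\leq166k^3$ such that $U'\cup U''$ contains all ends of the edges
of $F$. Add to $D$ all missing arcs with both ends in $U$.

A cut of $G$ with fewer than $k$ edges is crossed by $F$, and so it splits
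$U'\cup U''$. By Lemma~\ref{complete} and Proposition~\ref{rep}, it now has
at least $k$ edges. Thus $\gamma_s(D)\leq(166k^3)^2$, and we can test all
sets of at most this many new arcs. \qed

The threshold in Theorem~\ref{mainsimple} has to be at least quadratic in
$k$. Let $k=4r$ and take disjoint complete digraphs on sets $C$ and $U$ with
$|C|=k+1$ and $|U|=r$. Give each vertex of $U$ exactly $2r+1$ in-neighbours
and $2r+1$ out-neighbours in $C$. A cut of $G$ has at least $k$ edges if it
splits $C'\cup C''$, or if it separates two or more vertices from this set.
The remaining cuts isolate a single vertex of $U'\cup U''$ and have $k-r$
edges. Hence $\Phi=r^2$. No new pair lies inside $U'\cup U''$, so
$\gamma_s(D)\geq2r^2$.

\section{NP-completeness}\label{hard}

We now show that, unless P$=$NP, Corollary~\ref{fixedk} does not extend to
arbitrary $k$ and Corollary~\ref{fixeddelta} does not extend to simple
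solutions. The reduction passes through a restricted perfect matching
problem of the kind considered by Itai, Rodeh and Tanimoto~\cite{IRT}.

\begin{theorem}\label{npc}
It is NP-complete to decide, given integers $k,t$ and a
$(k-1)$-arc-antistrong digraph $D$, whether $D$ can be extended to a
$k$-arc-antistrong digraph by adding at most $t$ arcs.
\end{theorem}

\pf Membership in NP follows from Proposition~\ref{rep}. Let $\mathcal F$ be
an instance of 3-SAT with $q\geq2$ clauses, each involving three distinct
variables.

We first define a 2-regular bipartite graph $\Gamma$. For each variable with
$c\geq1$ occurrences, take a cycle $z_0z_1\ldots z_{4c-1}z_0$. Its perfect
matching containing $z_0z_1$ represents the value {\sc true}, and its other
perfect matching represents {\sc false}. Number the occurrences
$0,\ldots,c-1$. For occurrence $i$, {\bf mark} the edge $z_{4i}z_{4i+1}$ if
the variable is negated there, and mark $z_{4i+1}z_{4i+2}$ otherwise.

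Let $\Gamma$ be the disjoint union of these cycles and let $T=V(\Gamma)$.
Each colour class of $\Gamma$ has $t=6q$ vertices. The marked edges are
pairwise disjoint. Perfect matchings of $\Gamma$ correspond to truth
assignments, and a marked edge lies in the matching exactly when its literal
is false.

Let $X_j$ be the set of the six ends of the marked edges of clause $j$. As
the clause has three distinct variables, these three edges are the only
edges of $\Gamma$ inside $X_j$. Therefore
\begin{quote}
$(*)$\quad $\mathcal F$ is satisfiable if and only if $\Gamma$ has a perfect
matching which, for every $j$, contains an edge leaving $X_j$.
\end{quote}

Put $k=12t$. We construct a simple bipartite graph $G$ from $T$ and disjoint
copies $C_0,C_1,\ldots,C_q$ of $K_{k,k}$. Each of its two sides consists of
one colour class of $\Gamma$ and one colour class of each $C_j$. We add the
following edges, always between the two sides.
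\begin{itemize}
\item Join two vertices of $T$ on opposite sides whenever they are not
adjacent in $\Gamma$. Each vertex of $T$ gets $t-2$ neighbours in this way.
\item Join each $z\in T$ to $k-t+1$ vertices of $C_j$ if $z\in X_j$, and to
$k-t+1$ vertices of $C_0$ if $z$ lies in none of the sets $X_j$.
\item For $j=1,\ldots,q$, join $C_j$ to $C_0$ by a matching of size
$k-1-e_j$, where $e_j\leq6(t-2)$ is the number of edges of $G$ between $X_j$
and $T\setminus X_j$.
\end{itemize}
The edges added for one vertex $z$ in the second step, or for one index $j$
in the third, form a {\bf bundle}. Every bundle has at least $k/2$ edges. If
we contract each $C_j$, the bundles become the edges of a spanning tree.

A cut of $G$ has at least $k$ edges if it splits some $C_j$ or contains two
bundles. Every other cut is a fundamental cut of this tree, so one of its
sides is
\begin{equation}\label{def}
\{z\}\mbox{ for some }z\in T,\qquad\mbox{or}\qquad
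X_j\cup V(C_j)\mbox{ for some }j\geq1.
\end{equation}
By construction, each of these cuts has exactly $k-1$ edges. So $G$ is
$(k-1)$-edge-connected, and $G+F$ is $k$-edge-connected if and only if every
set in (\ref{def}) is left by an edge of $F$.

We next represent $G$ by a digraph. Each side of $G$ has
$n=t+(q+1)k\geq37t$ vertices, and $G\cup\Gamma$ has maximum degree at most
$k+t+q\leq14t$. So the bipartite complement of $G\cup\Gamma$ has minimum
degree at least $n/2$, and by Hall's theorem it has a perfect matching. Name
the vertices so that the edges of this matching are the pairs $v'v''$. Then
$G=B(D)$ for a $(k-1)$-arc-antistrong digraph $D$, and every edge of
$\Gamma$ is legal. The construction takes polynomial time.

A simple solution with at most $t$ edges must cover all $2t$ vertices of
$T$. It is therefore a perfect matching of $T$ which uses no edge of $G$,
that is, a perfect matching of $\Gamma$. Conversely, a perfect matching of
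$\Gamma$ is a simple solution precisely when it leaves every $X_j$. The
theorem now follows from $(*)$. \qed

\section{Remarks and open problems}

Corollary~\ref{fixedk} and Theorem~\ref{npc} determine the complexity of the
augmentation problem for digraphs, both for fixed and for arbitrary $k$. The
ban on parallel arcs is essential in Theorem~\ref{npc}, since its instances
have $\delta=1$ and become easy, by Corollary~\ref{fixeddelta}, once
parallel arcs are allowed. For directed multigraphs we have not settled the
general case. Theorem~\ref{mainmulti} reduces it to the following.

\begin{problem}
Can a smallest legal solution be found in polynomial time when
$\Phi\leq12\delta+1$ and $\delta$ is unbounded?
\end{problem}

The examples in Sections~\ref{multi} and~\ref{simple} show that the
threshold in Theorem~\ref{mainmulti} has the right order, but they leave a
gap for Theorem~\ref{mainsimple}.

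\begin{problem}
Is there a constant $c$ such that $\gamma_s(D)=\Phi$ for every digraph $D$
on at least $k+1$ vertices with $\Phi\geq ck^2$?
\end{problem}

\end{document}
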